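\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tr}{{}_RH}
\newcommand{\gqc}{\mathrm{Gal}^{qc}({}_RH)}
\newcommand{\HM}{{}_H\mathcal{M}}
\newcommand{\yd}{{}_H^H\mathcal{YD}}
\newcommand{\autbr}{\mathrm{Aut}^{br}(\yd,{}_H^R\mathcal{M})}
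\newcommand{\ppi}{\tilde{\pi}}
\newcommand{\Hk}{\mathrm{H}^3(k,\mathbb{G}_m)}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\ol}{\overline}
\newcommand{\va}{\varepsilon}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}
\title[The equivariant Brauer group and Galois cohomology]{The equivariant Brauer group of a quasitriangular Hopf algebra and the third Galois cohomology group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(H,R)$ be a finite dimensional quasitriangular Hopf algebra over an arbitrary field $k$. We settle the surjectivity problem for Zhang's morphism from the equivariant Brauer group $\BM(k,H,R)$ to the group of quantum commutative bi-Galois objects of $\tr$. The cokernel of this morphism embeds in $\Hk$ and is annihilated by $\dim H$. Conversely, every finite subgroup of $\Hk$ lies in the cokernel for some semisimple factorizable Hopf algebra. Hence the morphism is surjective for all $(H,R)$ if and only if $\Hk=0$. This is the case for finite, local, global and separably closed fields, but not for $\mathbb{C}(a,b,c)$.
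\end{abstract}

\maketitle

\section*{Introduction}

Let $(H,R)$ be a finite dimensional quasitriangular Hopf algebra over a field $k$, with transmutation $\tr$. Zhang \cite{zhang} compared the Brauer group of the braided category $\HM$ with the group of quantum commutative $\tr$-bi-Galois objects by means of an exact sequence
\begin{equation}\label{zhangseq}
1\lra \Br(k)\lra \BM(k,H,R)\overset{\ppi}{\lra}\gqc .
\end{equation}
Building on \cite{ZZ}, Dello and Zhang \cite[Theorem 3.13]{DZ} identified $\ppi$ with a morphism $\tau$ from the Picard group of $\HM$ to the group of braided autoequivalences of $\yd$ that are trivializable on $\HM$. They left open whether $\ppi$ is surjective, even when $k$ is algebraically closed of characteristic zero \cite[Remark 3.14]{DZ}.

Over an algebraically closed field there is a categorical counterpart to this question. Extending the work of Etingof, Nikshych and Ostrik \cite{ENO} on fusion categories, Davydov and Nikshych \cite{DN} stated an isomorphism $\Pic(\mathcal C)\cong\mathrm{Aut}^{br}(\mathcal Z(\mathcal C),\mathcal C)$ for braided finite tensor categories in characteristic zero. Shimizu and Yadav \cite{SY} have recently repaired a gap in the non-semisimple case, and their proof covers algebraically closed fields of any characteristic. Over other fields, Sanford and Snyder \cite{SS} showed that $\Hk$ classifies the invertible fusion categories up to Morita equivalence, so that it obstructs recovering a fusion category from its center. For Brauer--Picard groups of fusion categories, an exact sequence involving this cohomology group is due to Sanford \cite{San}; we credit this last work from memory and make no use of it. For a class of Radford biproducts, a split exact sequence of Beattie type was obtained by Cuadra and Femi\'c \cite{CF}.

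Our first main result (Theorem \ref{thmexact}) extends \eqref{zhangseq} to an exact sequence
\begin{equation}\label{mainseq}
1\lra \Br(k)\lra \BM(k,H,R)\overset{\ppi}{\lra}\gqc\overset{\partial}{\lra}\Hk ,
\end{equation}
in which the image of $\partial$ is annihilated by $\dim H$. The field is arbitrary, possibly imperfect, and $H$ need not be semisimple. In particular $\ppi$ is surjective over finite, local, global and separably closed fields.

One might still hope that $\partial$ is always zero. Indeed $\HM$ has a fibre functor, whereas a nontrivial invertible fusion category has none. Our second main result (Theorem \ref{thmrealize}) shows that the opposite is true: over any field, every finite subgroup of $\Hk$ is contained in the image of $\partial$ for a suitable semisimple factorizable Hopf algebra. Thus $\ppi$ and $\tau$ are not surjective in general, and the last term of \eqref{mainseq} cannot be replaced by a proper subgroup that is independent of $H$. Taken together, the two theorems give (Corollary \ref{corfinal})
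\[
\ppi\ \text{is surjective for every $(H,R)$ over $k$}\quad\Longleftrightarrow\quad \Hk=0 .
\]

In Section \ref{secsplit} we show that every $H$-simple quotient of a quantum commutative bi-Galois object is $H$-Azumaya over a finite extension of $k$. The idea of recovering a module category from a simple piece of a commutative algebra in the center goes back to \cite{ENO,DN}, see also \cite{OU,SY}; our argument for it uses only the canonical maps and the density theorem. In Section \ref{secexact} we descend to $k$, in the spirit of Rosenberg and Zelinsky \cite{RZ}. In Section \ref{secrealize} we compute $\partial$ by Teichm\"uller cocycles \cite{EM} and construct the examples, as forms of twisted Drinfeld doubles of finite groups.

\section{Preliminaries}

\subsection{Quantum commutative bi-Galois objects}
We keep the conventions of \cite{DZ} and omit summation signs. Writing $r$ and $p$ for further copies of $R=R^1\ot R^2$, we have
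\begin{gather*}
\Delta(R^1)\ot R^2=R^1\ot r^1\ot R^2r^2,\qquad R^1\ot\Delta(R^2)=R^1r^1\ot r^2\ot R^2,\\
R\,(h_1\ot h_2)=(h_2\ot h_1)\,R,\qquad R^{-1}=S(R^1)\ot R^2,\qquad R^1r^1\ot S(r^2)R^2=1\ot1 .
\end{gather*}
The braiding of $\HM$ is $\psi(m\ot n)=R^2\cdot n\ot R^1\cdot m$. The element $R'=R_{21}^{-1}=R^2\ot S(R^1)$ is a second $R$-matrix, which gives the inverse braiding. For $M\in\yd$ and an $H$-module $N$ we put $\phi_{M,N}(m\ot n)=m_{-1}\cdot n\ot m_0$.

By \cite{ZZ} and \cite[Section 3.1]{DZ}, an element of $\gqc$ is the isomorphism class of a nonzero algebra $A$ in $\yd$ that satisfies
\begin{equation}\label{qc}
aa'=(a_{-1}\cdot a')a_0
\end{equation}
and is bi-Galois for the $\tr$-coactions attached to its Yetter--Drinfeld structure. The two bijective canonical maps are
\[
\can_-(a\ot a')=a_{-1}S(R^2)\ot (R^1\cdot a_0)a',\qquad
\can_+(a'\ot a)=a'(R^2\cdot a_0)\ot R^1a_{-1}.
\]
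All of these conditions may be tested after a field extension. Since $\can_+$ is left $A$-linear, $A\ot A$ is finitely generated as a left $A$-module. So $A$ is finite dimensional, and $\dim A=\dim H$. A morphism $f:A\to A'$ of algebras in $\yd$ between two such objects is bijective, because the canonical map of $A'$ composed with $A'\ot f$ is the bijection $A'\ot_A\can_+$.

The product in $\gqc$ is the cotensor product $A\ct A'$, a subalgebra of the braided tensor product $A\ot A'$. By \cite[Lemma 3.10 and the discussion following it]{DZ}, for every $H$-module $N$ we have, on $(A\ct A')\ot N$,
\begin{equation}\label{cotensor}
\phi_{A\ct A',N}=(\phi_{A,N}\ot1)(1\ot\psi_{A',N})=(\psi_{N,A}^{-1}\ot1)(1\ot\phi_{A',N}).
\end{equation}

\subsection{The Brauer group}
Let $C$ be a finite dimensional commutative $k$-algebra. Projective $C$-modules of constant finite rank are free. An $H$-module $C$-algebra $B$, free of finite positive rank, is \emph{$H$-Azumaya} if the maps $\sF,\sG:B\ot_CB\to\End_C(B)$ given by
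\[
\sF(b\ot b')(c)=b\,(R^2\cdot c)(R^1\cdot b'),\qquad \sG(b\ot b')(c)=(R^2\cdot b)(R^1\cdot c)\,b'
\]
are bijective. This property is preserved by base change, by braided tensor products, and by passing to the braided opposite algebra $\ol B$; see \cite{VZ}.

Let $C=k$. If $B$ is $H^*$-Galois over its invariants $B^H$, then for each $\xi\in H^*$ there is $x_i(\xi)\ot y_i(\xi)\in B\ot B$ with $x_i(\xi)(h\cdot y_i(\xi))=\xi(h)1$ for all $h\in H$. The existence of such elements is also sufficient \cite{KT}. In particular, an $H$-module algebra with an $H^*$-Galois $H$-module subalgebra is $H^*$-Galois.

We use the following results of \cite{zhang}, in the form recalled in \cite[Section 3.3]{DZ}. Every class in $\BM(k,H,R)$ contains an $H^*$-Galois algebra $B$. The centralizer $\pi(B)$ of $B^H$ in $B$, with the coaction determined by
\[
\xi(c_{-1})c_0=x_i(\xi)\,c\,y_i(\xi),
\]
is a quantum commutative bi-Galois object. The map $\ppi:[B]\mapsto[\pi(B)]$ is a well defined group morphism with kernel $\Br(k)$. We fix an $H^*$-Galois algebra $\Xi$ in the trivial class.

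The next lemma says that $\pi(B)$ is the full centre of $B$ in the sense of \cite{Dav}.

\begin{lemma}\label{lemMU}
Let $B$ be $H$-Azumaya and $H^*$-Galois. Then $cb=(c_{-1}\cdot b)c_0$ for $c\in\pi(B)$ and $b\in B$. Conversely, if $c\in B$ and $h_j\ot c_j\in H\ot B$ satisfy $cb=(h_j\cdot b)c_j$ for all $b\in B$, then $c\in\pi(B)$ and $c_{-1}\ot c_0=h_j\ot c_j$.
\end{lemma}
\begin{proof}
Let $b\mapsto b_{(0)}\ot b_{(1)}$ be the $H^*$-coaction. We have $b_{(0)}x_i(b_{(1)})\ot y_i(b_{(1)})=1\ot b$ in $B\ot_{B^H}B$. Applying $x\ot y\mapsto xcy$ gives the first assertion. For the converse, $b=1$ gives $c=\va(h_j)c_j$, so $c$ commutes with $B^H$. Moreover $x_i(\xi)cy_i(\xi)=x_i(\xi)(h_j\cdot y_i(\xi))c_j=\xi(h_j)c_j$.
\end{proof}

\subsection{Amitsur and Galois cohomology}\label{secamitsur}
For a finite extension $K\subset\bar k$ of $k$, put $K_n=K^{\ot n}$. The Amitsur complex $K_1^\times\to K_2^\times\to\cdots$, with $K_{n+1}^\times$ in degree $n$, has cohomology groups $\mathrm H^n(K/k,\Gm)$. There is an isomorphism, compatible with finite extensions of $k$,
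\begin{equation}\label{amitsur}
\varinjlim_K \mathrm H^3(K/k,\Gm)\cong\Hk .
\end{equation}
Indeed, flat and \'etale cohomology of $\Gm$ agree, and \'etale cohomology commutes with filtered colimits of rings \cite[III.3.9, III.1.16]{Milne}. The ring $\bar k^{\ot n}$ is a filtered union of finite dimensional $\bar k$-algebras, so it has no higher \'etale cohomology. Hence the colimit of the \v Cech spectral sequences \cite[III.2.7]{Milne} of the coverings $K/k$ degenerates.

If $K/k$ is Galois with group $Q$, then $K_4$ is the algebra of maps $Q^3\to K$, where $\lambda_1\ot\dots\ot\lambda_4$ takes the value $\lambda_1\,\sigma(\lambda_2)\,\sigma\tau(\lambda_3)\,\sigma\tau\rho(\lambda_4)$ at $(\sigma,\tau,\rho)$. The same holds in the other degrees. This identifies $\mathrm H^3(K/k,\Gm)$ with $\mathrm H^3(Q,K^\times)$, and its map to $\Hk$ with inflation.

The group $\Hk$ is torsion, and the kernel of restriction to a finite extension $K$ is annihilated by $[K:k]$. If $k$ has characteristic $p>0$, there is no $p$-torsion, since the strict cohomological $p$-dimension of $k$ is at most $2$ \cite[I.3.2, II.2.2]{Serre}. By the Kummer sequence, a class of order $n$ therefore comes from $\mathrm H^3(k,\mu_n)$, and $n$ is invertible in $k$.

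\section{Bi-Galois objects versus Azumaya algebras}\label{secsplit}

In this section $A$ is a quantum commutative bi-Galois object and $C$ is a finite dimensional commutative $k$-algebra. All algebras are finite dimensional over $k$. A bimodule over two $H$-module $C$-algebras is always $H$-equivariant, and its two $C$-actions agree.

\begin{definition}
An \emph{$A$-algebra over $C$} is an $H$-module $C$-algebra $B$ together with an $H$-linear $k$-algebra map $f:A\to B$ such that $f(a)b=(a_{-1}\cdot b)f(a_0)$ for all $a\in A$, $b\in B$. It is a \emph{splitting of $A$ over $C$} if $B$ is $H$-Azumaya over $C$.

We usually suppress $f$. A bimodule $N$ over two $A$-algebras $B,B'$ is \emph{$A$-central} if
\[
an=(a_{-1}\cdot n)a_0\qquad(a\in A,\ n\in N).
\]
The category of $A$-central $B$-$B'$-bimodules is denoted by $\E_C(B,B')$.
\end{definition}

An $A$-algebra is an $A$-central bimodule over itself. Sub-bimodules, base changes and tensor products $N\ot_{B'}N'$ of $A$-central bimodules are $A$-central. Note that $\E_C(B,B')$ does not depend on $R$. We will describe it in terms of $R$, and also in terms of $R'$.

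\begin{lemma}\label{lemkappa}
For $\R\in\{R,R'\}$ the map
\[
\kappa_\R:A\ot A\to H\ot A,\qquad a\ot a'\mapsto a_{-1}\R^2\ot a_0(\R^1\cdot a'),
\]
is bijective.
\end{lemma}
\begin{proof}
The maps $\Theta_-(h\ot a)=hR^2\ot R^1\cdot a$ and $\Theta_+(a\ot h)=S(R^1)h\ot R^2\cdot a$ are bijective. Their inverses send $h\ot a$ to $hS(R^2)\ot R^1\cdot a$ and to $R^2\cdot a\ot R^1h$, respectively. We compute
\begin{align*}
\Theta_-\can_-(a\ot a')&=a_{-1}S(p^2)R^2r^2\ot(R^1p^1\cdot a_0)(r^1\cdot a')=\kappa_R(a\ot a'),\\
\Theta_+\can_+(a'\ot a)&=S(p^1)S(R^1)r^1a_{-1}\ot(p^2\cdot a')(R^2r^2\cdot a_0)=S(p^1)a_{-1}\ot(p^2\cdot a')a_0 .
\end{align*}
Since $R^{-1}(h_2\ot h_1)=(h_1\ot h_2)R^{-1}$, the second line and \eqref{qc} give
\begin{align*}
\Theta_+\can_+\phi_{A,A}(a\ot a')&=S(R^1)a_{-1}\ot(R^2a_{-2}\cdot a')a_0
=a_{-2}S(R^1)\ot(a_{-1}R^2\cdot a')a_0\\
&=a_{-1}S(R^1)\ot a_0(R^2\cdot a')=\kappa_{R'}(a\ot a').\qedhere
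\end{align*}
\end{proof}

Let $B,B'$ be $A$-algebras over $C$. Put $T_\R=B\ot_C\ol{B'}$, where the opposite algebra and the tensor product are formed with $\R\in\{R,R'\}$. As in \cite{VZ}, a $B$-$B'$-bimodule is the same as a left module over the smash product $T_\R\#H$, by the rule
\begin{equation}\label{Taction}
(b\ot\ol c)\,n=b\,(\R^2\cdot n)(\R^1\cdot c).
\end{equation}

\begin{proposition}\label{propkey}
Restriction along \eqref{Taction} is an isomorphism from $\E_C(B,B')$ to the category of ordinary left $T_\R$-modules. There is an algebra map $\iota:H\to T_\R$ such that $H$ acts through $\iota$ on every $A$-central bimodule, and $h\cdot t=\iota(h_1)\,t\,\iota(Sh_2)$ for $t\in T_\R$.
\end{proposition}
\begin{proof}
Write $T=T_\R$ and $\Lambda=T\#H$. Consider the elements
\[
\ell(b)=b\ot\ol1,\qquad j(c)=1\ot\ol c,\qquad \varrho(c)=j(S(\R^1)\cdot c)\,\R^2
\]
of $\Lambda$. On a bimodule, $\ell(b)$ is left multiplication by $b$ and $\varrho(c)$ is right multiplication by $c$. The algebra $\Lambda$ is generated by $\ell(B)$, $\varrho(B')$ and $H$, and identities in $\Lambda$ can be checked on bimodules. For $a\in A$ put
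\[
\theta(a)=\varrho(a_0)\,a_{-1},\qquad d(a)=\theta(a)-\ell(a),\qquad I=d(A)\,T .
\]
A bimodule is $A$-central exactly when it is annihilated by $d(A)$. We will show that $\Lambda=T\oplus I$ and that $I$ is the two-sided ideal generated by $d(A)$.

For $a,a'\in A$ we have
\[
\theta(a)j(a')\,n=(a_{-2}\R^2\cdot n)(a_{-1}\R^1\cdot a')a_0=(a_{-1}\R^2\cdot n)\,a_0(\R^1\cdot a').
\]
By Lemma \ref{lemkappa}, the span of these operators contains $H$. Hence $\Lambda=HT=\theta(A)T=T+I$. As $d(1)=0$, we have $\dim_kI\le(\dim A-1)\dim_kT$. Since $\dim_k\Lambda=\dim A\,\dim_kT$, the sum is direct.

Next, the following identities hold:
\begin{gather}
h\,d(a)=d(h_1\cdot a)\,h_2,\qquad \varrho(c)\,d(a)=d(a)\,\varrho(c),\qquad d(a)\,\ell(b)=\ell(a_{-1}\cdot b)\,d(a_0),\label{comm}\\
d(a)\,\theta(a')=d(aa')-\ell(a)\,d(a').\label{mult}
\end{gather}
Each identity in \eqref{comm} holds with $\ell$ in place of $d$, and with $\theta$ in place of $d$. For $\ell$ only the third needs a reason, and it is the $A$-algebra condition on $B$. For $\theta$, the first is the Yetter--Drinfeld condition, the second is the $A$-algebra condition on $B'$, and the third is the $H$-linearity of the left action. Identity \eqref{mult} holds because $\theta$ is multiplicative: by \eqref{qc},
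\[
\theta(a)\theta(a')\,n=(a_{-2}a'_{-1}\cdot n)(a_{-1}\cdot a'_0)a_0=(a_{-1}a'_{-1}\cdot n)a_0a'_0=\theta(aa')\,n .
\]
The third identity in \eqref{comm} gives $\ell(b)d(a)=d(a_0)\ell(S^{-1}(a_{-1})\cdot b)$. So \eqref{comm} implies $\Lambda\,d(A)\subset d(A)\Lambda$, and \eqref{mult} implies $d(A)\theta(A)\subset I$. Therefore
\[
\Lambda\,d(A)\,\Lambda=d(A)\Lambda=d(A)\theta(A)T=I .
\]
Thus $A$-central bimodules are modules over $\Lambda/I\cong T$. We take for $\iota$ the composite $H\to\Lambda/I\cong T$. The last formula holds because $h\cdot t=h_1\,t\,S(h_2)$ in $\Lambda$.
\end{proof}

Our first application is a criterion for the Azumaya property. A nonzero $H$-module algebra $B$ is \emph{$H$-simple} if it has no $H$-stable ideals other than $0$ and $B$. We write $Z(B)^H$ for the algebra of invariant central elements. If $B$ is $H$-simple, this is a field.

\begin{proposition}\label{propsimple}
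An $H$-simple $A$-algebra $B$ over $k$ is a splitting of $A$ over the field $K=Z(B)^H$. In particular, $A$ has a splitting over some finite extension of $k$.
\end{proposition}
\begin{proof}
The bimodule $B$ is a simple object of $\E_K(B,B)$, and its endomorphism ring is $K$. By Proposition \ref{propkey} and the density theorem, $T_\R\to\End_K(B)$ is surjective. It is then bijective, as both sides have dimension $(\dim_KB)^2$. For $\R=R$ this map is $\sF$. For $\R=R'$ it is
\[
\sF'(b\ot b')(c)=b\,(S(R^1)\cdot c)(R^2\cdot b').
\]
For $y=b\ot b'$ we find
\[
\sF'(R^2\cdot y)(R^1\cdot c)=(p^2\cdot b)(S(r^1)R^1p^1\cdot c)(r^2R^2\cdot b')=\sG(y)(c).
\]
In the category of $H\ot K$-modules, $\sF'$ is bijective if and only if it makes $B\ot_KB$ represent the functor $Y\mapsto\Hom(Y\ot_KB,B)$. Likewise, $\sG$ is bijective if and only if it makes $B\ot_KB$ represent $Y\mapsto\Hom(B\ot_KY,B)$. By the last formula, these two conditions correspond under the isomorphisms $\psi_{B,Y}$. So $\sG$ is bijective.

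Finally, by \eqref{qc} every quotient of $A$ by a maximal $H$-stable ideal is an $H$-simple $A$-algebra.
\end{proof}

The second application compares two splittings $B,B'$ over $C$. We call $N\in\E_C(B,B')$ \emph{elementary} if it is free over $C$ and $(\rk N)^2=\rk B\cdot\rk B'$.

\begin{proposition}\label{propelem}
Let $B,B',B''$ be splittings of $A$ over $C$, and put $T=T_R=B\ot_C\ol{B'}$.
\begin{itemize}
\item[1.] $T$ is an Azumaya $C$-algebra in the ordinary sense. An elementary $B$-$B'$-bimodule exists if and only if $T$ is a matrix algebra over $C$.
\item[2.] If $N$ is elementary, then $L\mapsto L\ot_CN$ is an equivalence from $C$-modules to $\E_C(B,B')$. Any two elementary $B$-$B'$-bimodules are isomorphic, and the isomorphism is unique up to a unit of $C$.
\item[3.] If $N\in\E_C(B,B')$ and $N'\in\E_C(B',B'')$ are elementary, then so is $N\ot_{B'}N'$.
\end{itemize}
\end{proposition}
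\begin{proof}
The algebra $T$ is $H$-Azumaya, and its $H$-action is inner by Proposition \ref{propkey}. So every operator in the image of $\sF:T\ot_CT\to\End_C(T)$ is a sum of operators $x\mapsto txt'$. Hence $T\ot_CT^{op}\to\End_C(T)$ is surjective, and therefore bijective. If $N$ is elementary, then $T\to\End_C(N)$ is a map of Azumaya algebras of equal rank, so it is an isomorphism. Assertions 1 and 2 now follow from Proposition \ref{propkey} and Morita theory.

For 3, give $B\ot_CB'$ the outer bimodule structure and the diagonal $H$-action. The map $t\mapsto t(1\ot1)$ is an isomorphism of $T\#H$-modules $T\to B\ot_CB'$. On the other hand, $T\cong\End_C(N)=N\ot_CN^*$, where $T$ acts on the first factor and $H$ acts diagonally. By the formula for $\varrho$, the corresponding right $B'$-action on $N\ot_CN^*$ is
\[
(n\ot\xi)c=n\,(S(R^1)\cdot c)\ot R^2\cdot\xi .
\]
The braiding $\psi_{N,N^*}$ sends this element to $r^2\cdot\xi\ot(r^1\cdot n)c$. So $B\ot_CB'\cong N^*\ot_CN$ as right $B'$-modules, with $B'$ acting on the last factor on both sides. Tensoring with $N'$ gives
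\[
B\ot_CN'\cong(N\ot_{B'}N')^{\oplus\rk N}
\]
as $C$-modules. Hence $N\ot_{B'}N'$ is free, and the square of its rank is $(\rk B\cdot\rk N'/\rk N)^2=\rk B\cdot\rk B''$.
\end{proof}

\begin{lemma}\label{lemproduct}
Let $A'$ be a second quantum commutative bi-Galois object. If $B$ and $B'$ are splittings of $A$ and $A'$ over $C$, then $B\ot_CB'$ is a splitting of $A\ct A'$. If $N$ is an $A$-central bimodule and $N'$ is an $A'$-central bimodule, then the braided tensor product $N\ot_CN'$ is $(A\ct A')$-central.
\end{lemma}
\begin{proof}
The structure map is the restriction of $f\ot f'$. The first assertion is the case $N=B$, $N'=B'$ of the second. Let $m$ and $m'$ be the right actions of $A$ on $N$ and of $A'$ on $N'$. By centrality and the two formulas \eqref{cotensor}, the left action of $A\ct A'$ on $N\ot_CN'$ is
\begin{align*}
(m\ot m')(\phi_{A,N}\ot\phi_{A',N'})(1\ot\psi_{A',N}\ot1)
&=(m\ot m')(1\ot1\ot\phi_{A',N'})(\phi_{A\ct A',N}\ot1)\\
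&=(m\ot m')(1\ot\psi_{N',A}\ot1)\,\phi_{A\ct A',N\ot N'} .
\end{align*}
This is $\phi_{A\ct A',N\ot N'}$ followed by the right action.
\end{proof}

\begin{proposition}\label{propimage}
The class $[A]$ lies in the image of $\ppi$ if and only if $A$ has a splitting over $k$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemMU}, an $H^*$-Galois $H$-Azumaya algebra $B$ is a splitting of $\pi(B)$. Conversely, let $B$ be a splitting of $A$ over $k$. The algebra $B\ot\Xi$ is $H^*$-Galois, and it is a splitting of $A\ct\pi(\Xi)\cong A$ by Lemma \ref{lemproduct}. By Lemma \ref{lemMU}, its structure map is a morphism $A\to\pi(B\ot\Xi)$ of algebras in $\yd$. Such a morphism is bijective, so $[A]=\ppi[B]$.
\end{proof}

\section{The cokernel of $\ppi$}\label{secexact}

\subsection{The morphism $\partial$}
Let $B$ be a splitting of $A$ over a finite extension $K\subset\bar k$ of $k$. We write $B_i$ for the base change of $B$ along the $i$-th inclusion $K\to K_n$. For objects over $K_2$ and $K_3$ we use the subscripts $ij$ and $ijl$ in the same way.

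The algebra $B_1\ot_{K_2}\ol{B_2}$ is Azumaya over $K_2$ by Proposition \ref{propelem}. It becomes a matrix algebra over the finite dimensional $\bar k$-algebra $\bar k\ot K$, and hence over $L\ot L$ for some finite extension $L$ of $K$. After enlarging $K$, we may therefore choose an elementary bimodule $N\in\E_{K_2}(B_1,B_2)$. By Proposition \ref{propelem} there is an isomorphism
\[
\mu:N_{12}\ot_{B_2}N_{23}\lra N_{13}
\]
over $K_3$, and a unique $\omega\in K_4^\times$ such that
\begin{equation}\label{defomega}
\mu_{124}\,(1\ot\mu_{234})=\omega\,\mu_{134}\,(\mu_{123}\ot1).
\end{equation}
We call $(K,B,N,\mu)$ a \emph{descent system} for $A$. The five bracketings of $N_{12}\ot N_{23}\ot N_{34}\ot N_{45}$ give five isomorphisms to $N_{15}$. Comparing them along the two sides of the pentagon yields
\[
\omega_{2345}\,\omega_{1245}\,\omega_{1234}=\omega_{1345}\,\omega_{1235}.
\]
So $\omega$ is an Amitsur $3$-cocycle. We denote its class under \eqref{amitsur} by $\partial(A)\in\Hk$.

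\begin{proposition}\label{prophom}
The class $\partial(A)$ depends only on $[A]$. The map $\partial:\gqc\to\Hk$ is a group morphism, and it commutes with finite extensions of $k$.
\end{proposition}
\begin{proof}
Enlarging $K$ replaces $\omega$ by its image in the larger Amitsur complex. Multiplying $\mu$ by $v\in K_3^\times$ multiplies $\omega$ by the coboundary $v_{234}v_{134}^{-1}v_{124}v_{123}^{-1}$.

Let $(K,B',N',\mu')$ be a second descent system for $A$; we may assume that the field is the same. Enlarging $K$ again, we find an elementary $P\in\E_K(B',B)$. By Proposition \ref{propelem} there is an isomorphism
\[
\nu:N'\ot_{B'_2}P_2\to P_1\ot_{B_1}N .
\]
The two sides of
\begin{equation}\label{nu}
\nu_{13}(\mu'\ot1)=(1\ot\mu)(\nu_{12}\ot1)(1\ot\nu_{23})
\end{equation}
are isomorphisms between the same elementary bimodules. Hence \eqref{nu} holds after $\mu'$ is multiplied by a unit. Let $\tilde\nu$ be the composite of $\nu_{34}$, $\nu_{23}$ and $\nu_{12}$. Let $m$ be either of the two composites occurring in \eqref{defomega}, and let $m'$ be the corresponding composite for $\mu'$. Applying \eqref{nu} twice gives $\nu_{14}(m'\ot1)=(1\ot m)\tilde\nu$. Therefore $\omega'=\omega$.

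Now let $(K,B',N',\mu')$ be a descent system for a second object $A'$. By Lemma \ref{lemproduct}, $B\ot_KB'$ is a splitting of $A\ct A'$, and $N\ot_{K_2}N'$ is an elementary bimodule for it. The map $1\ot\psi\ot1$ induces the usual interchange isomorphism of bimodules
\[
\zeta:(N_{12}\ot N'_{12})\ot_{B_2\ot B'_2}(N_{23}\ot N'_{23})\lra(N_{12}\ot_{B_2}N_{23})\ot(N'_{12}\ot_{B'_2}N'_{23}),
\]
where the unadorned tensor products are over $K_3$. It is natural. It is also associative: both ways of sorting three pairs move each primed factor across each later unprimed factor once, by $\psi$. So the cocycle of $(\mu\ot\mu')\zeta$ is $\omega\omega'$.

Finally, if $k\subset k'\subset K$, then base change along the maps $K^{\ot_kn}\to K^{\ot_{k'}n}$ turns a descent system for $A$ into one for $A\ot k'$. This gives the last assertion.
\end{proof}

\subsection{The exact sequence}

\begin{theorem}\label{thmexact}
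Let $(H,R)$ be a finite dimensional quasitriangular Hopf algebra over any field $k$. The sequence
\[
1\lra \Br(k)\lra \BM(k,H,R)\overset{\ppi}{\lra}\gqc\overset{\partial}{\lra}\Hk
\]
is exact, and the image of $\partial$ is annihilated by $\dim H$.
\end{theorem}
\begin{proof}
By \eqref{zhangseq}, exactness has to be proved only at $\gqc$. If $[A]$ lies in the image of $\ppi$, then $A$ has a splitting $B$ over $k$. The descent system with $K=k$, $N=B$ and $\mu$ the multiplication has $\omega=1$.

Conversely, suppose that $\partial(A)=0$. After enlarging $K$ and rescaling $\mu$, we have a descent system $(K,B,N,\mu)$ with $\omega=1$. Regard $B$ as an $A$-algebra over $k$. The category $\E_k(B,B)$ is monoidal under $\ot_B$. It coincides with $\E_{K_2}(B_1,B_2)$, the two copies of $K$ acting through the left and the right action of $B$. Similarly, $K_2$-modules are $K$-$K$-bimodules over $k$, and they form a monoidal category under $\ot_K$. By Proposition \ref{propelem},
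\[
\Phi:L\mapsto L\ot_{K_2}N
\]
is a $k$-linear equivalence from the second category to the first.

As a $K_3$-module, $N\ot_BN$ is $N_{12}\ot_{B_2}N_{23}$. So $\mu$ provides natural isomorphisms
\[
\Phi(L)\ot_B\Phi(L')=(L\ot_KL')\ot_{K_3}(N\ot_BN)\cong(L\ot_KL')\ot_{K_3}N_{13}=\Phi(L\ot_KL').
\]
The two resulting maps $\Phi(L)\ot_B\Phi(L')\ot_B\Phi(L'')\to\Phi(L\ot_KL'\ot_KL'')$ arise by applying $(L\ot_KL'\ot_KL'')\ot_{K_4}-$ to the two composites in \eqref{defomega}. They agree, since $\omega=1$. An equivalence that is compatible with tensor products and their associativity carries a unit object to a unit object. Thus $\Phi$ is a monoidal equivalence.

The inclusion $K\subset\End_k(K)$ makes $\End_k(K)$ an algebra in the category of $K$-$K$-bimodules. So $\tilde B=\Phi(\End_k(K))$ is an algebra in $\E_k(B,B)$. In other words, it is an $H$-module algebra with an $H$-linear algebra map $B\to\tilde B$, and the composite $A\to B\to\tilde B$ makes it an $A$-algebra. Under $\Phi$, the $H$-stable ideals of $\tilde B$ correspond to the ideals of $\End_k(K)$. The ring $Z(\tilde B)^H$ of endomorphisms of the regular $\tilde B$-bimodule corresponds to the center of $\End_k(K)$. Hence $\tilde B$ is $H$-simple and $Z(\tilde B)^H=k$. By Propositions \ref{propsimple} and \ref{propimage}, $[A]$ lies in the image of $\ppi$.

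It remains to bound the order of $\partial(A)$. Let $M$ be a composition factor of the $H$-equivariant $A$-$A$-bimodule $A$, and let $I$ be its left annihilator. This is an $H$-stable ideal. It is $H$-prime, because $I'M$ is $0$ or $M$ for every $H$-stable ideal $I'$. An Artinian $H$-prime $H$-module algebra is $H$-simple \cite[Lemma 4.2]{SVO}. By Proposition \ref{propsimple}, $A/I$ is a splitting over $K=Z(A/I)^H$. Hence $\partial(A)$ restricts to zero over $K$, and so it is annihilated by $[K:k]$. As $M$ is a vector space over $K$, the class $\partial(A)$ is annihilated by $\dim_kM$. The numbers $\dim_kM$ add up to $\dim A=\dim H$.
\end{proof}

\section{Realizing the obstruction}\label{secrealize}

\subsection{Teichm\"uller cocycles}
Let $K/k$ be a finite Galois extension with group $Q$. We write $\Inn(e)$ for the automorphism $b\mapsto ebe^{-1}$.

\begin{proposition}\label{propteich}
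Let $B$ be an $H$-Azumaya algebra over $K$, and let $\omega\in Z^3(Q,K^\times)$. Suppose given $\sigma$-semilinear $H$-linear ring automorphisms $u_\sigma$ of $B$, and units $e_{\sigma,\tau}\in B^H$, such that
\begin{equation}\label{teich}
u_\sigma u_\tau=\Inn(e_{\sigma,\tau})\,u_{\sigma\tau},\qquad
u_\sigma(e_{\tau,\rho})\,e_{\sigma,\tau\rho}=\omega(\sigma,\tau,\rho)\,e_{\sigma,\tau}\,e_{\sigma\tau,\rho}
\end{equation}
for all $\sigma,\tau,\rho\in Q$. Then the class of $\omega$ in $\Hk$ lies in the image of $\partial$.
\end{proposition}
\begin{proof}
Replace $B$, $u_\sigma$ and $e_{\sigma,\tau}$ by $B\ot_k\Xi$, $u_\sigma\ot1$ and $e_{\sigma,\tau}\ot1$. We may then assume that $B$ is $(H\ot K)^*$-Galois, so that $\pi(B)$ is a quantum commutative bi-Galois object over $K$.

Applying $u_\sigma$ to the identity of Lemma \ref{lemMU} shows that $u_\sigma$ preserves $\pi(B)$ and commutes with its coaction $\pi(B)\to H\ot_k\pi(B)$. The elements $e_{\sigma,\tau}$ centralize $\pi(B)$, so the $u_\sigma$ define a semilinear action of $Q$ on $\pi(B)$. By Galois descent, the fixed ring $A$ is an algebra in $\yd$ with $A\ot K=\pi(B)$. It is therefore a quantum commutative bi-Galois object over $k$, and $B$ is a splitting of $A$ over $K$.

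Let $N=\bigoplus_{\sigma\in Q}Bw_\sigma$, where the $w_\sigma$ are $H$-invariant free generators with $w_\sigma b=u_\sigma(b)w_\sigma$. This bimodule is $A$-central, since each $u_\sigma$ fixes $A$. It is free of rank $\dim_KB$ over $K_2\cong\prod_QK$, so it is elementary. Over $K_3\cong\prod_{Q^2}K$, the $(\sigma,\tau)$-components of $N_{12}\ot_{B_2}N_{23}$ and of $N_{13}$ are $Bw_\sigma\ot_BBw_\tau$ and $Bw_{\sigma\tau}$. By the first equation in \eqref{teich}, the rule
\[
\mu(w_\sigma\ot w_\tau)=e_{\sigma,\tau}w_{\sigma\tau}
\]
defines an isomorphism of bimodules. The two composites in \eqref{defomega} send $w_\sigma\ot w_\tau\ot w_\rho$ to $u_\sigma(e_{\tau,\rho})e_{\sigma,\tau\rho}w_{\sigma\tau\rho}$ and to $e_{\sigma,\tau}e_{\sigma\tau,\rho}w_{\sigma\tau\rho}$. Hence $\partial(A)$ is the class of $\omega$.
\end{proof}

\subsection{A factorized group}
Fix a class of order $n>1$ in $\Hk$. By Section \ref{secamitsur}, $n$ is invertible in $k$, and the class is represented by some $\omega\in Z^3(Q,\mu_n)$. Here $Q$ is the group of a finite Galois extension $K/k$ with $\mu_n\subset K$. For a $Q$-module $M$ put $M^\vee=\Hom(M,\mu_n)$, with action $(\sigma\chi)(m)=\sigma(\chi(\sigma^{-1}m))$.

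Let $W=(\mathbb Z/n)[Q]$, with augmentation $\epsilon:W\to\mathbb Z/n$ and augmentation ideal $V$. Let $G_+=W\ot V$, with the diagonal action. The map $x_+=\epsilon\ot1:G_+\to V$ is surjective and $Q$-equivariant.

The modules $W^\vee$ and $G_+^\vee$ are coinduced, so they have no higher cohomology. Hence there are $c_{\sigma,\tau}\in W^\vee$ with
\begin{equation}\label{defc}
(\sigma c_{\tau,\rho})\,c_{\sigma,\tau\rho}=\omega(\sigma,\tau,\rho)^{\epsilon}\,c_{\sigma,\tau}\,c_{\sigma\tau,\rho},
\end{equation}
where $\omega(\sigma,\tau,\rho)^\epsilon$ is the character $w\mapsto\omega(\sigma,\tau,\rho)^{\epsilon(w)}$. Since $\epsilon x_+=0$, the characters $c_{\sigma,\tau}\circ x_+$ form a $2$-cocycle. So there are $t_\sigma\in G_+^\vee$ with
\begin{equation}\label{deft}
t_\sigma\,(\sigma t_\tau)=(c_{\sigma,\tau}\circ x_+)\,t_{\sigma\tau}.
\end{equation}

The next lemma is a variant of the wreath product embedding of Krasner and Kaloujnine \cite{KK}.

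\begin{lemma}\label{lemgroup}
There are a finite group $\tilde G$, on which $Q$ acts by automorphisms, and a $Q$-equivariant surjective morphism $x:\tilde G\to W$, with the following properties.
\begin{itemize}
\item[1.] The order of $\tilde G$ divides a power of $n$.
\item[2.] The subgroup $G=x^{-1}(V)$ contains $G_+$ as a $Q$-subgroup, and $x|_{G_+}=x_+$.
\item[3.] There is a $Q$-stable subgroup $G_-\subset\ker x$ such that each $g\in G$ is uniquely a product $g=g_+g_-$ with $g_\pm\in G_\pm$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U=\ker x_+$, and consider the $Q$-set
\[
X=G_+\sqcup\big((W\setminus V)\times U\big).
\]
Define $\pr:X\to W$ to be $x_+$ on the first part and the first projection on the second. The group $U$ acts freely on $X$ by addition, and its orbits are the fibres of $\pr$. The map $\pr$ and the action map $U\times X\to X$ are $Q$-equivariant.

Let $\tilde G$ be the group of permutations $g$ of $X$ that commute with $U$ and satisfy $\pr(g\xi)=\pr(\xi)+x(g)$ for all $\xi\in X$ and some $x(g)\in W$. The group $Q$ acts on $\tilde G$ by conjugation. The morphism $x$ is equivariant and surjective, and its kernel is $U^{W}$. This proves 1.

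Let $g\in G_+$ act on $G_+\subset X$ by translation, and on the rest of $X$ by $(w,u)\mapsto(w+x_+(g),u)$. This gives the embedding in 2.

Finally, $G$ preserves $\pr^{-1}(V)=G_+\subset X$, and the subgroup $G_+$ acts simply transitively on this set. So the stabilizer $G_-$ of the $Q$-fixed point $0\in G_+$ satisfies 3.
\end{proof}

We write ${}^\sigma g$ for the action of $Q$ on $\tilde G$.

\subsection{The Hopf algebra}\label{sechopf}
Let $D$ be the Drinfeld double of $G$ over $K$. It has basis $\delta_gg'$ with $g,g'\in G$, and
\[
g'\delta_g=\delta_{g'gg'^{-1}}\,g',\qquad \Delta(\delta_g)=\sum_{g'g''=g}\delta_{g'}\ot\delta_{g''},\qquad\Delta(g)=g\ot g,\qquad R_0=\sum_g\delta_g\ot g .
\]
Its modules are $G$-graded, $\delta_g$ being the projection onto degree $g$. We use the twist attached to the factorization of $G$ (compare \cite{BGM}):
\[
J=\sum_{g\in G}\delta_g\ot g_-^{-1}.
\]
If $v$ and $v'$ have degrees $g$ and $g'$, then $J(v\ot v')=v\ot g_-^{-1}v'$ has degree
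\begin{equation}\label{degree}
g\,g_-^{-1}g'g_-=(g_+g'_+)(g'_-g_-).
\end{equation}
Consequently $(\Delta\ot1)(J)(J\ot1)$ and $(1\ot\Delta)(J)(1\ot J)$ both send $v\ot v'\ot v''$ to
\[
v\ot g_-^{-1}v'\ot(g'_-g_-)^{-1}v''.
\]
Also $(\va\ot1)(J)=(1\ot\va)(J)=1$. So $J$ is a twist. Let $D^J$ be the algebra $D$ with comultiplication $J^{-1}\Delta(-)J$ and $R$-matrix $R=J_{21}^{-1}R_0J$.

The formula $s_\sigma(\lambda\,\delta_gg')=\sigma(\lambda)\,\delta_{{}^\sigma g}\,{}^\sigma g'$ defines a semilinear action of $Q$ on the Hopf algebra $D$. It fixes $R_0$ and $J$, so it is also an action on $(D^J,R)$. We modify this action using the elements
\[
\hat t_\sigma=\sum_{g\in G}t_\sigma(g_+)\,\delta_g,\qquad \hat c_{\sigma,\tau}=\sum_{g\in G}c_{\sigma,\tau}(x(g))\,\delta_g .
\]
By \eqref{degree} we have $\Delta(\hat t_\sigma)J=J(\hat t_\sigma\ot\hat t_\sigma)$, so $\hat t_\sigma$ is grouplike in $D^J$. The element $\hat c_{\sigma,\tau}$ is central, because $x$ is constant on conjugacy classes. Since $x(g)=x_+(g_+)$, equation \eqref{deft} gives
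\begin{equation}\label{that}
\hat t_\sigma\,s_\sigma(\hat t_\tau)=\hat c_{\sigma,\tau}\,\hat t_{\sigma\tau}.
\end{equation}
Conjugation by a grouplike element is a Hopf algebra automorphism that fixes the $R$-matrix. By \eqref{that}, the maps
\[
\gamma_\sigma=\Inn(\hat t_\sigma)\,s_\sigma
\]
therefore form a semilinear action of $Q$ on $(D^J,R)$.

Let $H$ be the fixed ring of this action. By Galois descent, $(H,R)$ is a quasitriangular Hopf algebra over $k$ with $H\ot K=D^J$. Its dimension is $|G|^2$. It is factorizable because $D$ is, and it is semisimple because $|G|$ is invertible in $k$.

\subsection{The Azumaya algebra}
Consider the $Q$-stable coset $Y=\{y\in\tilde G\mid\epsilon x(y)=1\}$ of $G$. Let $B$ be the algebra of $Y\times Y$ matrices over $K$. It is a $D$-module algebra, where the matrix unit $E_{y,y'}$ has degree $yy'^{-1}$ and
\[
g\cdot E_{y,y'}=E_{gyg^{-1},\,gy'g^{-1}}.
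\]
This is a version of the algebra attached to an automorphism in \cite{VZ2}.

\begin{lemma}\label{lemazumaya}
The algebra $B$ is Azumaya with respect to $(D,R_0)$.
\end{lemma}
\begin{proof}
We have $\sF(b\ot b')(b'')=b(g\cdot b'')b'$ if $b'$ has degree $g$, and $\sG(b\ot b')(b'')=(g\cdot b)b''b'$ if $b''$ has degree $g$. Let $z=E_{y_1,y_2}\ot E_{y_3,y_4}$. Each of $\sF(z)$ and $\sG(z)$ annihilates all matrix units but one, and on that one
\begin{align*}
\sF(z)&:\ E_{g^{-1}y_2g,\ y_4y_3y_4^{-1}}\mapsto E_{y_1,\,y_4},&&\text{where } g=y_3y_4^{-1},\\
\sG(z)&:\ E_{y,\,y_3}\mapsto E_{gy_1g^{-1},\,y_4},&&\text{where } y=y_3^{-1}y_2y_3,\ g=yy_3^{-1}.
\end{align*}
In each line the four displayed indices determine $(y_1,y_2,y_3,y_4)$. So $\sF$ and $\sG$ map a basis of $B\ot_KB$ bijectively onto a basis of $\End_K(B)$.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thmrealize}
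Let $k$ be any field and $\Omega$ a finite subgroup of $\Hk$. There is a semisimple factorizable quasitriangular Hopf algebra $(H,R)$ over $k$, of dimension dividing a power of $|\Omega|$, such that $\Omega$ is contained in the image of $\partial:\gqc\to\Hk$.
\end{theorem}
\begin{proof}
We first realize the single class $[\omega]$, using the Hopf algebra $H$ of Section \ref{sechopf}. Let $B^J$ be the $D$-module $B$ with the multiplication of $B$ precomposed with $J$. Twisting is an equivalence of braided categories. So by Lemma \ref{lemazumaya}, $B^J$ is an $H$-Azumaya algebra over $K$. We will verify \eqref{teich} for $B^J$.

Define $s_\sigma$ on $B$ by $s_\sigma(\lambda E_{y,y'})=\sigma(\lambda)E_{{}^\sigma y,{}^\sigma y'}$. Then $s_\sigma(h\cdot b)=s_\sigma(h)\cdot s_\sigma(b)$ for $h\in D$. As $s_\sigma$ fixes $J$, it is a ring automorphism of $B^J$. Put
\[
u_\sigma(b)=\hat t_\sigma\cdot s_\sigma(b),\qquad e_{\sigma,\tau}=\sum_{y\in Y}c_{\sigma,\tau}(x(y))\,E_{y,y}.
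\]
Since $\hat t_\sigma$ is grouplike in $D^J$, the map $u_\sigma$ is a $\sigma$-semilinear ring automorphism of $B^J$. It satisfies $u_\sigma(h\cdot b)=\gamma_\sigma(h)\cdot u_\sigma(b)$ for $h\in D$, so it is $H$-linear.

The element $e_{\sigma,\tau}$ has trivial degree and is fixed by $G$, so it is $D$-invariant. In particular, multiplication by it on either side is the same in $B^J$ as in $B$. We have
\[
\hat c_{\sigma,\tau}\cdot E_{y,y'}=c_{\sigma,\tau}\big(x(y)-x(y')\big)\,E_{y,y'}=e_{\sigma,\tau}\,E_{y,y'}\,e_{\sigma,\tau}^{-1}.
\]
Together with \eqref{that} this gives $u_\sigma u_\tau=\Inn(e_{\sigma,\tau})u_{\sigma\tau}$. Finally,
\[
u_\sigma(e_{\tau,\rho})=s_\sigma(e_{\tau,\rho})=\sum_{y\in Y}(\sigma c_{\tau,\rho})(x(y))\,E_{y,y}.
\]
As $\epsilon x(y)=1$ for every $y\in Y$, the second equation in \eqref{teich} follows from \eqref{defc}. By Proposition \ref{propteich}, $[\omega]$ lies in the image of $\partial$.

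For a general $\Omega$, carry out this construction for each nonzero element of $\Omega$. Let $(H,R)$ be the tensor product of the resulting quasitriangular Hopf algebras. The projection of $H$ onto each factor preserves the $R$-matrix. So the data $(B^J,u_\sigma,e_{\sigma,\tau})$ belonging to each factor satisfy the hypotheses of Proposition \ref{propteich} for $H$ as well. The assertion on the dimension follows from Lemma \ref{lemgroup}.
\end{proof}

Theorems \ref{thmexact} and \ref{thmrealize} combine to answer the surjectivity problem, one prime at a time.

\begin{corollary}\label{corfinal}
Let $k$ be a field and $\Pi$ a set of primes, for instance the set of all primes. The following are equivalent:
\begin{itemize}
\item[1.] $\ppi$ is surjective for every finite dimensional quasitriangular Hopf algebra over $k$ whose dimension has all its prime factors in $\Pi$;
\item[2.] $\ppi$ is surjective for every such Hopf algebra that is semisimple and factorizable;
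\item[3.] $\Hk$ has no element of order $p$ for any $p\in\Pi$.
\end{itemize}
\end{corollary}

\begin{remark}
The group $\Hk$ vanishes for local and global fields, including $\mathbb R$; see \cite[Section 2.1]{SS}. By Section \ref{secamitsur} it also vanishes for all fields of cohomological dimension at most $2$, such as finite and separably closed fields. Over all these fields, \eqref{zhangseq} is a short exact sequence for every $(H,R)$. On the other hand, $\Hk\ne0$ for the rational function field $k=\mathbb C(a,b,c)$; see again \cite[Section 2.1]{SS}. Over this field $\ppi$ fails to be surjective for some semisimple factorizable Hopf algebra.
\end{remark}

\begin{remark}
Through the isomorphisms of \cite[Theorem 3.13]{DZ}, Theorem \ref{thmexact} becomes an exact sequence
\[
1\lra\Pic({}_k\mathcal M)\lra\Pic(\HM)\overset{\tau}{\lra}\autbr\lra\Hk ,
\]
and Corollary \ref{corfinal} holds with $\tau$ in place of $\ppi$. In particular, $\tau$ is an isomorphism over every separably closed field. Our proof does not pass through the comparison of $\tau$ with the morphism of \cite{DN} that was proposed in \cite[Remark 3.14]{DZ}, and we make no claim about that comparison.
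\end{remark}

\end{document}
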